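\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ii{\mathrm i}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Cut loci and a sharp monotonicity condition]{The cut loci on arbitrary ellipsoids and a sharp monotonicity condition for Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cut locus on an ellipsoid of any dimension, with or without equal axes, in euclidean, spherical or hyperbolic space, is a smoothly embedded closed disk. The same holds for every Liouville metric on the sphere whose defining function has a finite Hilbert transform with positive derivative. This single inequality does not involve the dimension. It replaces the system of inequalities of Itoh and Kiyohara, and it is sharp among the conditions on the derivative of the defining function.
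\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a point of a compact riemannian manifold and $\gamma$ a geodesic of unit speed with $\gamma(0)=p$. The largest $t$ for which $d(p,\gamma(t))=t$ is the {\it cut time} of $\gamma$, and the point reached at that time is its {\it cut point}. The cut points of all geodesics issuing from $p$ make up the {\it cut locus} $C(p)$. The standard facts about these notions that we use can be found in \cite{Sa}.

Although the subject goes back to Poincar\'e \cite{P}, few cut loci are known explicitly. In dimension two they have been found for classes of surfaces of revolution which include the ellipsoids of revolution \cite{ST}, \cite{TASY}. Itoh and Kiyohara determined them for the tri-axial ellipsoid \cite{IK1} and for a family of Liouville surfaces \cite{IK3}.

The closest earlier work is their paper \cite{IK2} on higher dimensions. It treats the Liouville metrics on $S^n$ given by distinct constants $a_0>\dots>a_n$ and a positive function $A$ on $[a_n,a_0]$; the ellipsoid corresponds to $A=\sqrt\lambda$. Under the hypothesis
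\begin{equation}\label{eq:IK}
(-1)^{k-1}A^{(k)}>0\qquad(1\le k\le\max\{2,n-1\}),
\end{equation}
it is shown there that the cut time is an explicit number $t_0$, and that $C(p)$ is a disk of dimension $n-1$, or of dimension $n-2$ for exceptional $p$. Their later study of conjugate loci \cite{IK4} also takes the $a_j$ distinct, and it needs a hypothesis stronger than \eqref{eq:IK}.

In this paper the $a_j$ are allowed to coincide, and \eqref{eq:IK} is replaced by a condition on the finite Hilbert transform
\begin{equation}\label{eq:pv}
\hat A(z)=\frac1\pi\ \mathrm{p.v.}\!\int_{a_n}^{a_0}\frac{A(\lambda)}{z-\lambda}\sqrt{\frac{a_0-\lambda}{\lambda-a_n}}\ d\lambda .
\end{equation}
We shall prove the following for every $n\ge2$. If $\hat A'\ge0$, the cut time is $t_0$. If $\hat A'>0$, every cut locus is a closed disk, smoothly embedded up to its boundary. Conversely, if $\hat A'$ is negative somewhere, then the first assertion fails for suitable $a_1,\dots,a_{n-1}$ once a large constant is added to $A$.

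The hypothesis \eqref{eq:IK} is unaffected by adding a constant to $A$ and by the choice of $a_1,\dots,a_{n-1}$. Thus $\hat A'\ge0$ is exactly the weakest condition of this kind under which the cut time is $t_0$. We do not claim that it is necessary for one individual metric. The inequality $\hat A'>0$ holds for every increasing concave $A$, so the derivatives of order $\ge3$ in \eqref{eq:IK} are superfluous. It also holds for some $A$ which are not monotone, while $A'>0$ alone is not enough.

For an ellipsoid $\sum_{j=0}^n x_j^2/a_j=1$ with arbitrary $a_j>0$ the result reads as follows. Let $E\subset T_pM$ be the eigenspace of the largest principal curvature at $p$, and let $m=\dim E$.
\begin{itemize}
\item[(1)] $C(p)$ is a smoothly embedded closed disk of dimension $n-m$, and $-p$ is an interior point of it.
\item[(2)] Two geodesics from $p$ have the same cut point if and only if their initial vectors have the same component orthogonal to $E$.
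\item[(3)] An interior point of $C(p)$ is joined to $p$ by an $S^{m-1}$-family of minimal geodesics. A boundary point is joined to $p$ by only one, along which it is conjugate to $p$ with multiplicity $m$.
\end{itemize}

Several ingredients come from \cite{IK2}: the number $t_0$, the splitting of the Jacobi equation, the reflection argument, and the idea of comparing integrals along a geodesic with complete periods. The main new ones are two identities. The first (Proposition \ref{prop:dual}) converts a period of $A$ into an average of difference quotients of $\hat A$. The second (Lemma \ref{lem:var}) turns weak inequalities into strict ones, so that degenerate geodesics and equal axes need no separate treatment.

We also use a Hill equation with a spectral parameter. The formulas for it are those of finite-gap theory \cite{DMN}, whose link with geodesics on quadrics is classical (see \cite{Mo}); compare \cite{MT} for Jacobi fields on integrable surfaces. The degree argument of \S7 is a variant of the Hadamard technique used for cut loci in sub-riemannian geometry \cite{ABB}.

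In \S2 we describe the metrics without coordinates, and in \S3 we integrate their geodesic equations. The condition on $\hat A$ is studied in \S4 and the Jacobi fields in \S5. In \S6 we define $t_0$ and show that no conjugate point precedes it. The main result, Theorem \ref{thm:main}, is stated in \S7, and its three parts are proved in \S\S7, 8 and 9.

\subsection*{Preliminary remarks and notations}
Geodesics have unit speed, $\gamma_v$ is the one with initial vector $v$, and $U_pM$ is the unit sphere of $T_pM$. A dot denotes differentiation in the time $t$, and a prime differentiation in the spectral variable. We write $f[z_0,\dots,z_k]$ for the divided difference of a smooth function $f$. It is smooth and symmetric in the nodes, which may coincide. A smooth function on a closed interval is tacitly extended to $\R$, with positive values if it is positive.

We use two cases of Schwarz's theorem \cite{Sch}, both with parameters. A smooth symmetric function of $\lambda_1,\dots,\lambda_n$ is a smooth function of their elementary symmetric polynomials, and a smooth even function of $s$ is a smooth function of $s^2$.

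\section{Liouville manifolds}

Let $n\ge2$, and let $D$ be a symmetric endomorphism of the euclidean space $(\R^{n+1},\langle\ ,\ \rangle)$ with eigenvalues
\[
a_0\ge a_1\ge\dots\ge a_n,\qquad a_0>a_n .
\]
For $u\in S^n$ let $L=L_u$ be the compression of $D$ to $T_uS^n=u^\perp$, so that $\langle LX,Y\rangle=\langle DX,Y\rangle$ for $X,Y\perp u$. Its eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy $a_l\le\lambda_l\le a_{l-1}$. Put
\[
P(z)=\det(z-D),\qquad W(z)=\det(z-L)=P(z)\,\langle(z-D)^{-1}u,u\rangle .
\]
Given a positive smooth function $A$ on $[a_n,a_0]$, we denote by $M=M(D,A)$ the sphere $S^n$ with the metric
\[
g(X,Y)=\langle A(L)X,A(L)Y\rangle .
\]
The endomorphism $A(L)$ is the value at $L$ of the polynomial interpolating $A$ at $\lambda_1,\dots,\lambda_n$, and the coefficients of this polynomial are smooth symmetric functions of the $\lambda_l$. Hence $g$ is smooth, and it depends smoothly on $D$. The tensor $L$ is self-adjoint for $g$ too, and $u\mapsto-u$ is an isometry.

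Suppose that the $a_j$ are distinct, and take $D$ diagonal. Then
\begin{equation}\label{eq:u}
u_j^2=W(a_j)/P'(a_j),
\end{equation}
and the $\lambda_l$ are local coordinates where all $u_j\ne0$. The vector $\partial u/\partial\lambda_l=\frac12(\lambda_l-D)^{-1}u$ is an eigenvector of $L$ for $\lambda_l$, of squared euclidean length $-\frac14(W/P)'(\lambda_l)$. Therefore
\begin{equation}\label{eq:metric}
g=-\sum_{l=1}^n\frac{A(\lambda_l)^2\,W'(\lambda_l)}{4P(\lambda_l)}\,d\lambda_l^2 .
\end{equation}
This is the metric of \cite[\S2]{IK2}, where $\lambda_l$ is written $f_l(x_l)$.

A constant $A$ gives a round sphere. If $a_n>0$ and $A=\sqrt\lambda$, then $x=D^{1/2}u$ is an isometry onto the ellipsoid $\sum x_j^2/a_j=1$. Its second fundamental form is proportional to $\langle du,du\rangle$, so its principal curvatures are proportional to the $1/\lambda_l$.

Next let $k=\pm1$. The space of curvature $k$ is modelled on $k|x|^2+x_{n+1}^2=1$ with the metric $|dx|^2+k\,dx_{n+1}^2$. An ellipsoid in it is given by $\sum x_j^2/a_j=x_{n+1}^2$, $x_{n+1}>0$, where $a_j>0$ and $1+ka_j>0$. With $H=(1+kD)^{-1}$ it is parametrized by $x=(DH)^{1/2}u$, $x_{n+1}^2=\langle Hu,u\rangle$. By the Schur complement formula the induced metric is
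\[
k\Bigl(\langle X,X\rangle-\langle HX,X\rangle+\frac{\langle Hu,X\rangle^2}{\langle Hu,u\rangle}\Bigr)
=k\bigl\langle X-(1+kL)^{-1}X,\,X\bigr\rangle .
\]
Thus the ellipsoids in the three geometries are the manifolds $M(D,A)$ with
\begin{equation}\label{eq:ell}
A(\lambda)=\sqrt{\lambda/(1+k\lambda)}\qquad(k=0,1,-1).
\end{equation}

\section{Geodesic equations}

For $v\in U_pM$ let $B=B_v$ be the compression of $L$ to the $g$-orthogonal complement $v^\perp$. Its eigenvalues $b_1\ge\dots\ge b_{n-1}$ satisfy $\lambda_{i+1}\le b_i\le\lambda_i$. Put
\begin{equation}\label{eq:Q}
Q(z)=\det(z-B)=W(z)\,g((z-L)^{-1}v,v),\qquad R=PQ .
\end{equation}
When $D$ or $A$ is varied, we identify unit vectors by means of the euclidean unit vector $A(L)v$. With this convention $Q$ does not depend on $A$.

We call $v$ {\it generic} if $R$ has only simple roots and $R(\lambda_l(p))\ne0$ for all $l$. In that case the $a_j$ are distinct. The components of $v$ in an orthonormal eigenbasis of $L$ satisfy
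\begin{equation}\label{eq:v}
v_l^2=Q(\lambda_l)/W'(\lambda_l).
\end{equation}

{\it Every pair $(D,v)$ is a limit of generic pairs with the same $a_0$ and $a_n$.} To see this, first separate the $a_j$, and then make all $u_j$ and all $v_l$ nonzero. The interlacing inequalities are now strict, and by \eqref{eq:v} a small change of $v$ moves the $b_i$ off the $a_j$. The words ``by continuity'' will refer to this approximation.

If $\sum\xi_l\,d\lambda_l$ is the covector of $v$, then \eqref{eq:metric} and \eqref{eq:v} give the separation relations $Q(\lambda_l)=-4P(\lambda_l)\xi_l^2/A(\lambda_l)^2$. Hence the coefficients of the last expression for $Q$ in \eqref{eq:Q}, regarded as quadratic forms on the cotangent bundle, commute for the Poisson bracket (\cite[\S2]{IK2}, \cite{Ki}). The leading one is $g(v,v)$. By continuity $Q$ is constant along every geodesic, for every $D$. Near a generic vector the same two formulas give
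\begin{equation}\label{eq:dub}
\dot\lambda_l^{\,2}=-\frac{4R(\lambda_l)}{A(\lambda_l)^2\,W'(\lambda_l)^2}.
\end{equation}

Define
\[
K(z,v)=(R/A^2)[z,\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n].
\]
By Schwarz's theorem this is a smooth function of $(z,D,v)$, and of any parameter on which $A$ depends smoothly. Along a geodesic we regard $W$ and $K$ as functions of $(z,t)$.

\begin{lemma}
Along every geodesic,
\begin{equation}\label{eq:erm}
2W\ddot W-\dot W^2+4KW^2=4R(z)/A(z)^2 .
\end{equation}
\end{lemma}
\begin{proof}
By continuity it suffices to work near a generic vector, where the $\lambda_l$ are distinct and $\dot\lambda_l\ne0$. Put $f=2W\ddot W-\dot W^2-4R/A^2$. By \eqref{eq:dub}, $f(\lambda_l(t),t)=0$. Since $\dot f=2W\,\partial_t^3W$ also vanishes at $z=\lambda_l$, we get $f'(\lambda_l)=0$. So $2W\ddot W-\dot W^2$, a polynomial in $z$ of degree $\le2n-1$, interpolates $4R/A^2$ at the double nodes $\lambda_l$. The remainder of this interpolation is $4KW^2$.
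\end{proof}

In the rest of this section $v$ is generic. Let
\[
a_0=\beta_1>\alpha_1>\beta_2>\alpha_2>\dots>\beta_n>\alpha_n=a_n
\]
be the roots of $R$. We call $I_l=[\alpha_l,\beta_l]$ $(1\le l\le n)$ the {\it bands} and $\Gamma_i=(\beta_{i+1},\alpha_i)$ $(1\le i\le n-1)$ the {\it gaps}. By interlacing, the ends of $\Gamma_i$ are $a_i$ and $b_i$, and $\lambda_l(t)\in I_l$ for all $t$.

Equation \eqref{eq:dub} holds for all $t$, since it is \eqref{eq:erm} at $z=\lambda_l$. When $\lambda_l$ reaches an end of $I_l$, the $z$-derivative of \eqref{eq:erm} there reads $2W'\ddot W=4R'/A^2\ne0$, so $\ddot\lambda_l\ne0$. Hence we can write
\[
\lambda_l=\alpha_l\cos^2\theta_l+\beta_l\sin^2\theta_l,\qquad
\dot\theta_l=\frac1{A(\lambda_l)\rho_l(\lambda_l)W'(\lambda_l)}>0,
\]
where
\[
\rho_l(\lambda)=(-1)^{l-1}\bigl|(\lambda-\alpha_l)(\lambda-\beta_l)/R(\lambda)\bigr|^{1/2}
\]
is smooth and nonzero on $I_l$. We take $|\theta_l(0)|<\pi/2$; then $\theta_l(0)$ has the sign of $\dot\lambda_l(0)$. Let $\tau_l$ be the time at which $\theta_l$ has increased by $\pi$.

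Define signed measures $\omega$ and $\nu_t$ on the union of the bands by $d\omega=(-1)^{l-1}|R|^{-1/2}d\lambda$ on $I_l$ and
\begin{equation}\label{eq:nu}
\int f\,d\nu_t=\sum_l\int_{\theta_l(0)}^{\theta_l(t)}(fA\rho_l)(\lambda_l)\,d\theta_l
=\int_0^t\sum_l\frac{f(\lambda_l)}{W'(\lambda_l)}\,ds .
\end{equation}
Lagrange's interpolation formula gives, for a polynomial $G$ and $z$ in a gap,
\begin{gather}
\int G\,d\nu_t=\begin{cases}0&(\deg G\le n-2)\\ t&(G\text{ monic of degree }n-1),\end{cases}\label{eq:abel}\\
\int\frac{d\nu_t(\lambda)}{z-\lambda}=\int_0^t\frac{ds}{W(z,s)} .\label{eq:cauchy}
\end{gather}
An interval of length $\pi$ in $\theta_l$ covers $I_l$ twice and contributes $A\omega|_{I_l}$ to \eqref{eq:nu}. Thus:
\begin{equation}\label{eq:defect}
\parbox{0.8\textwidth}{For $0\le t\le\tau_l$, the restriction of $A\omega-\nu_t$ to $I_l$ is $\omega$ times a nonnegative function, and it is zero only for $t=\tau_l$.}
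\end{equation}

\section{A monotonicity condition for $A(\lambda)$}

In this section $A$ is any smooth function on $[a_n,a_0]$, not necessarily positive. Put $F(\lambda)=(\lambda-a_0)A(\lambda)$ and
\[
\hat A(z)=\frac1\pi\int_{a_n}^{a_0}\frac{F[\lambda,z]\ d\lambda}{\sqrt{(a_0-\lambda)(\lambda-a_n)}}\qquad(a_n\le z\le a_0).
\]
This is a smooth function on the closed interval. It agrees with \eqref{eq:pv} in the interior, because the principal value multiplying $F(z)$ is zero. The map $A\mapsto\hat A'$ is linear, annihilates the constants, and is continuous from $C^2$ to $C^0$. For a polynomial $A$ we have
\begin{equation}\label{eq:hat}
\hat A(z)=\frac1{2\pi\ii}\oint\sqrt{\frac{\zeta-a_0}{\zeta-a_n}}\ \frac{A(\zeta)\,d\zeta}{\zeta-z}.
\end{equation}
Here and below $\oint$ is taken over a large positively oriented circle, and the square root tends to $1$ at infinity. We consider the conditions
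\begin{align}
\hat A'&\ge0\quad\text{on }[a_n,a_0],\label{eq:weak}\\
\hat A'&>0\quad\text{on }[a_n,a_0].\label{eq:strict}
\end{align}

\begin{lemma}\label{lem:convex}
If $A$ is not constant and $(\lambda-a_0)A(\lambda)$ is convex, then \eqref{eq:strict} holds. This applies to every nonconstant, nondecreasing concave function, hence to those satisfying \eqref{eq:IK}, and to the functions \eqref{eq:ell}.
\end{lemma}
\begin{proof}
$\hat A'(z)$ is an average of $F[\lambda,z,z]\ge0$. If it vanishes, then $F$ is affine, and $F(a_0)=0$ makes $A$ constant. For the examples use $F''=2A'-(a_0-\lambda)A''$. In the case \eqref{eq:ell} we have $A'>0$ and
\[
\frac{F''}{A'}=2+\frac{a_0-\lambda}{2\lambda}+\frac{3k(a_0-\lambda)}{2(1+k\lambda)}>\frac12,
\]
since $a_0<1$ when $k=-1$.
\end{proof}

\begin{remark}\label{rem:ex}
On $[-1,1]$, formula \eqref{eq:hat} gives $\hat A'(z)=c_1+c_2(2z-1)$ for $A=c_0+c_1\lambda+c_2\lambda^2$. So $c_0+\frac32\lambda-\lambda^2$ satisfies \eqref{eq:strict} without being monotone, whereas the increasing function $c_0+\frac52\lambda+\lambda^2$ violates \eqref{eq:weak}.
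\end{remark}

Now fix a system of bands as in \S3. Let $\sqrt R$ be the branch holomorphic off the bands and asymptotic to $\zeta^n$. It has the sign $(-1)^i$ on $\Gamma_i$, and its boundary value from above on $I_l$ is $\ii(-1)^{l-1}|R|^{1/2}$. Hence $2\ii\int f\,d\omega$ is the integral of $f\,d\zeta/\sqrt R$ around the bands, for $f$ holomorphic near them. As in \cite[Lemma 4.2]{IK2}, it follows that $\omega$ annihilates the polynomials of degree $\le n-2$. In the same way, for $G$ monic of degree $n-1$ and $z$ in a gap,
\begin{equation}\label{eq:flat}
\int G\,d\omega=\pi,\qquad \int\frac{G(\lambda)}{z-\lambda}\,d\omega(\lambda)=\frac{\pi G(z)}{\sqrt{R(z)}} .
\end{equation}

For a polynomial $G$ and $z\in[a_n,a_0]$ put
\[
J_A(G,z)=\int A[\lambda,z]\,G(\lambda)\,d\omega(\lambda).
\]
We shall use this with the polynomials
\[
G_i(\lambda)=\prod_{l=1}^i(\lambda-\beta_l)\prod_{l=i+1}^{n-1}(\lambda-\alpha_l)\qquad(1\le i\le n-1).
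\]
Counting the negative factors, we see that $G_i/\sqrt R>0$ on $\Gamma_i$ and that
\begin{equation}\label{eq:sign}
G_i\,\omega\ \text{ is negative on }I_1,\dots,I_i\ \text{ and positive on }I_{i+1},\dots,I_n .
\end{equation}

\begin{prop}\label{prop:dual}
For each $i$ there is a probability measure $\kappa_i$ on the union of the gaps such that, for all $A$ and all $z\in[a_n,a_0]$,
\[
J_A(G_i,z)=\pi\int\hat A[s,z]\,d\kappa_i(s).
\]
In particular \eqref{eq:weak} implies $J_A(G_i,z)\ge0$.
\end{prop}
\begin{proof}
Define $S$ by $G_i/\sqrt R=S\cdot\sqrt{(\zeta-a_0)/(\zeta-a_n)}$. In the upper half plane, with principal branches,
\[
S(\zeta)=\frac{\prod_{l=2}^i(\zeta-\beta_l)^{1/2}\ \prod_{l=i+1}^{n-1}(\zeta-\alpha_l)^{1/2}}
{\prod_{l=1}^i(\zeta-\alpha_l)^{1/2}\ \prod_{l=i+1}^{n}(\zeta-\beta_l)^{1/2}} .
\]
Follow the argument of its boundary value along the real axis from $+\infty$. It equals $-\pi/2$ on every gap. Off the gaps it equals $0$ to the right of $\Gamma_i$ and $-\pi$ to the left of $\Gamma_i$. So $S$ is holomorphic off the closed gaps, and its boundary values on them are $\mp\ii|S|$. Its singularities are integrable, and $S\sim1/\zeta$ at infinity. By Cauchy's formula,
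\[
S(\zeta)=\int\frac{d\kappa_i(s)}{\zeta-s},\qquad d\kappa_i=\frac{|S(s)|}\pi\,ds\ \text{ on the gaps},
\]
and $\kappa_i$ has total mass one.

Let $A$ be a polynomial. Since $G_i/((\zeta-z)\sqrt R)=O(\zeta^{-2})$, we have
\begin{align*}
J_A(G_i,z)&=\frac1{2\ii}\oint\frac{A(\zeta)-A(z)}{\zeta-z}\,\frac{G_i(\zeta)}{\sqrt{R(\zeta)}}\,d\zeta
=\frac1{2\ii}\oint\frac{A(\zeta)G_i(\zeta)\,d\zeta}{(\zeta-z)\sqrt{R(\zeta)}}\\
&=\int d\kappa_i(s)\ \frac1{2\ii}\oint\sqrt{\frac{\zeta-a_0}{\zeta-a_n}}\ \frac{A(\zeta)\,d\zeta}{(\zeta-z)(\zeta-s)} .
\end{align*}
By \eqref{eq:hat} this is the asserted formula. Both of its sides are continuous in $A$ for the $C^2$ norm, and the polynomials are dense.
\end{proof}

\section{Jacobi fields}

From now on $A$ is positive again. Given a geodesic $\gamma=\gamma_v$ and a real number $z$, let $y(z,t)$ be the solution of
\begin{equation}\label{eq:hill}
\ddot y+K(z,\dot\gamma(t))\,y=0
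\end{equation}
with $y(z,0)=0$ and $\dot y(z,0)=1$. It depends smoothly on all the data, and its zeros in $t$ are simple. Let $\mathcal P_t$ denote parallel transport along $\gamma$. For generic $v$ the splitting contained in the next proposition is \cite[Proposition 5.1]{IK2}.

\begin{prop}\label{prop:jac}
For every $D$ and $v$, the Jacobi field along $\gamma_v$ with $Y(0)=0$ and $\nabla_tY(0)=X\in v^\perp$ is
\[
Y(t)=\mathcal P_t\,y(B_v,t)X .
\]
\end{prop}
\begin{proof}
It is enough to show that $B_{\dot\gamma}$ is parallel along $\gamma$, and that the curvature operator of the Jacobi equation on $\dot\gamma^\perp$ is $K(B_{\dot\gamma},\dot\gamma)$. Both assertions are pointwise identities between continuous functions of $(D,v)$. So we may take $v$ generic and $t$ near $0$.

Extend the $b_i$ to functions homogeneous of degree $0$ in $v$. They commute with each other and with the energy. Hence their hamiltonian vector fields project to Jacobi fields $Y_i$ along $\gamma$, with
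\begin{equation}\label{eq:lag}
g(\nabla_tY_i,Y_j)=g(Y_i,\nabla_tY_j).
\end{equation}
The vector $Y_i$ is the gradient of $b_i$ along the fiber. Put $X_i=(b_i-L)^{-1}\dot\gamma$. The equation defining $b_i$ is $g(X_i,\dot\gamma)=0$, and differentiating it along the fiber gives $Y_i=2X_i/|X_i|^2$. Moreover $BX_i=b_iX_i$ and
\[
|X_i|^2=-(Q/W)'(b_i)=-Q'(b_i)/W(b_i,t).
\]

Thus $Y_1,\dots,Y_{n-1},\dot\gamma$ are mutually orthogonal. Together with \eqref{eq:lag}, this shows that $\nabla_tY_i$ is orthogonal to $\dot\gamma$ and to $Y_j$ for $j\ne i$. So $Y_i/|Y_i|$ is parallel, and hence so is $B$. Finally, $|Y_i|$ is a constant multiple of $|W(b_i,t)|^{1/2}$. Since $R(b_i)=0$, \eqref{eq:erm} says that this function solves \eqref{eq:hill} with $z=b_i$. Therefore the curvature operator acts on $Y_i$ by $K(b_i,\dot\gamma)$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $v\in U_pM$ be generic.
\begin{enumerate}
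\item For $z$ in a gap, $y=\Xi\sin\Theta$, where
\[
\Xi(z,t)=A(z)\sqrt{\frac{W(z,0)W(z,t)}{R(z)}},\qquad
\Theta(z,t)=\frac{\sqrt{R(z)}}{A(z)}\int_0^t\frac{ds}{W(z,s)},
\]
and $\dot\Theta>0$.
\item The first positive zero of $y(\lambda_l(p),\cdot\,)$ is $\tau_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $\Gamma_i$ both $W$ and $\sqrt R$ have the sign $(-1)^i$. For $f=|W|^{1/2}$, \eqref{eq:erm} reads $\ddot f+Kf=f\dot\Theta^2$, and $f^2\dot\Theta$ is constant. Hence $f\sin\Theta$ solves \eqref{eq:hill}, and the initial conditions fix the constant factor.

(2) Put $z=\lambda_l(p)$. The zeros of $W(z,\cdot\,)$ are the times at which $\lambda_l=z$. They are isolated, and $\tau_l$ is the second positive one. Differentiating \eqref{eq:erm} in $t$ gives $\partial_t^3W+4K\dot W+2\dot KW=0$, whose solutions are the quadratic forms in two independent solutions of \eqref{eq:hill}. Since $W(z,0)=0\ne\dot W(z,0)$, we have $W=y\,y_1$ for a solution $y_1$ with $y_1(0)\ne0$. By Sturm's separation theorem the zeros of $y$ and $y_1$ alternate, and (2) follows.
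\end{proof}

\section{Geodesics starting at a given point}

Fix $p\in M$ and put
\[
z_0=\lambda_n(p),\qquad E=\ker(L_p-z_0),\qquad m=\dim E .
\]
For $v\in U_pM$ let $t_0=t_0(v)\in(0,\infty]$ be {\it the first positive zero of $y(z_0,\cdot\,)$}. Since the zeros are simple, $t_0$ is continuous in $(D,p,v)$. Where it is finite, it is smooth in $v\in U_pM$ and in any parameter of $A$. For generic $v$ it equals $\tau_n$ by Lemma \ref{lem:phase}, and so it is the number $t_0$ of \cite[\S6]{IK2}.

The orthogonal group $O(E)$ acts on $T_pM$, fixing $E^\perp$ pointwise. The next proposition needs no condition on $A$. Its generic case is \cite[Propositions 6.2 and 6.4]{IK2}, and we recall the argument.

\begin{prop}\label{prop:refl}
The number $t_0(v)$ and, if it is finite, the point $\gamma_v(t_0(v))$ depend only on the $O(E)$-orbit of $v$. At this point $\lambda_n=z_0$.
\end{prop}
\begin{proof}
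It suffices to treat the reflection $r$ in $e^\perp$ for a nonzero $e\in E$. If $D$ is replaced by $D-\varepsilon\langle\,\cdot\,,e\rangle e$ with $\varepsilon>0$, the least eigenvalue of $L_p$ becomes simple, with eigenvector $e$. Where the least eigenvalue is simple, $r$ depends continuously on $(D,p)$. By continuity we may therefore assume that $v$ is generic. The last assertion is then clear.

The vectors $v$ and $rv$ have the same bands and the same $\theta_l(0)$ for $l<n$. Let $\sigma$ be the difference of their measures $\nu_{t_0}$. It vanishes on $I_n$, has constant sign on each of $I_1,\dots,I_{n-1}$, and annihilates the polynomials of degree $\le n-2$. By placing zeros in suitable gaps among $\Gamma_1,\dots,\Gamma_{n-2}$, we obtain such a polynomial with any prescribed signs on $I_1,\dots,I_{n-1}$. Hence $\sigma=0$. So the two geodesics have the same final angles $\theta_1,\dots,\theta_{n-1}$, and $t_0(rv)=t_0(v)$ by \eqref{eq:abel}.

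Each $a_j$ is an end of one band $I_l$. By \eqref{eq:u}, along either geodesic $u_j$ is $\sin\theta_l$ or $\cos\theta_l$ times a smooth function without zeros. As $\theta_n$ increases by $\pi$ on both geodesics, the final values of $u_j$ agree in sign as well as in absolute value.
\end{proof}

\begin{prop}\label{prop:weak}
Assume \eqref{eq:weak}. Then $t_0\le\pi\max A$, and $y(b,t)>0$ for $0<t<t_0$ and every eigenvalue $b$ of $B_v$.
\end{prop}
\begin{proof}
Let $v$ be generic first, and put $t_*=\min_l\tau_l$. We claim that $t_0=\tau_n=t_*$. Suppose that $\tau_j=t_*$ for some $j<n$. The polynomial $G=G_j/(\lambda-\beta_j)$ has degree $n-2$, so $\nu_{t_*}$ and $\omega$ annihilate it. By Proposition \ref{prop:dual},
\[
\int G\,d(A\omega-\nu_{t_*})=\int(A-A(\beta_j))\,G\,d\omega=J_A(G_j,\beta_j)\ge0 .
\]
By \eqref{eq:sign}, $G\omega$ is negative on every band except $I_j$, and on $I_j$ the measure $A\omega-\nu_{t_*}$ vanishes. So \eqref{eq:defect} forces $\tau_l=t_*$ for all $l$. This proves the claim.

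We may now apply \eqref{eq:defect} at $t=t_0$ on all bands. Since $Q\omega$ is positive on all of them, \eqref{eq:abel} and \eqref{eq:flat} give
\[
t_0=\int Q\,d\nu_{t_0}\le\int QA\,d\omega\le\pi\max A .
\]
Let $z\in\Gamma_i$. By \eqref{eq:sign}, $G_i\,\omega/(z-\lambda)$ is positive on all bands. Using \eqref{eq:cauchy}, \eqref{eq:abel}, \eqref{eq:defect} and \eqref{eq:flat} in turn, we obtain
\begin{align*}
\frac{A(z)G_i(z)}{\sqrt{R(z)}}\,\Theta(z,t_0)&=G_i(z)\int\frac{d\nu_{t_0}}{z-\lambda}=\int\frac{G_i(\lambda)\,d\nu_{t_0}}{z-\lambda}\\
&\le\int\frac{G_i(\lambda)A(\lambda)\,d\omega}{z-\lambda}=\frac{A(z)G_i(z)}{\sqrt{R(z)}}\,\pi-J_A(G_i,z).
\end{align*}
Hence $\Theta(z,t_0)\le\pi$ by Proposition \ref{prop:dual}, and $y(z,\cdot\,)\ge0$ on $[0,t_0]$. Letting $z\to b_i$, we get $y(b_i,\cdot\,)\ge0$ on $[0,t_0]$.

By continuity this inequality and the bound on $t_0$ hold for all $D$ and $v$. As the zeros of $y$ are simple, there is none in $(0,t_0)$.
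\end{proof}

Whenever $t_0<\infty$ we put
\[
h(z)=\frac{y(z,t_0)}{z-z_0}.
\]
This is a smooth function of $z$, because $y(z_0,t_0)=0$. We next let $A$ depend on a parameter $\varepsilon$, with $D$, $p$ and $v$ fixed in the sense of \S3. The symbol $\partial_\varepsilon$ denotes the total derivative at $\varepsilon=0$, which includes the variation of $t_0$. The functions $h$ and $\partial_\varepsilon h$ are continuous in $(z,D,p,v)$.

\begin{lemma}\label{lem:var}
Let $b$ be an eigenvalue of $B_v$.
\begin{enumerate}
\item If $t_0<\infty$ and $A_\varepsilon=e^{\varepsilon\lambda}A$, then
\[
\partial_\varepsilon h(b)=-t_0\,\dot y(b,t_0)+\Bigl(b-\frac{t_0}2\,\frac{d}{dt}\tr L\Big|_{t=t_0}\Bigr)h(b).
\]
\item If $v$ is generic and $A_\varepsilon=1+\varepsilon\psi$, then
\[
\partial_\varepsilon h(b)=J_\psi(\Pi,b),\qquad \Pi(\lambda)=\prod_{l<n}(\lambda-\lambda_l(p)).
\]
\end{enumerate}
\end{lemma}
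\begin{proof}
By continuity it suffices to prove the formulas for generic $v$, with $b$ replaced by a point $z$ of a gap. In both cases put $\psi=\partial_\varepsilon\log A_\varepsilon$ and $\mu_l=\lambda_l(t_0)$. Let $\Pi(\lambda)=\prod_{l<n}(\lambda-\mu_l)$, taken at $\varepsilon=0$, so that $W(z,t_0)=(z-z_0)\Pi(z)$. Below, all functions of time are evaluated at $t_0$.

The bands, the angles $\theta_l(0)$ and the angle $\theta_n(t_0)$ do not depend on $\varepsilon$. Put $c_l=(A\rho_l)(\mu_l)\,\partial_\varepsilon\theta_l$. Then \eqref{eq:nu} gives
\begin{equation}\label{eq:varnu}
\partial_\varepsilon\!\int f\,d\nu_{t_0}=\int f\psi\,d\nu_{t_0}+\sum_{l<n}c_lf(\mu_l),\qquad
\partial_\varepsilon\mu_l=c_lW'(\mu_l)\dot\lambda_l .
\end{equation}
By \eqref{eq:cauchy} and \eqref{eq:abel} we have, for every $\varepsilon$,
\[
\Theta=\frac{\sqrt{R(z)}}{A_\varepsilon(z)\Pi(z)}\int\frac{\Pi(\lambda)}{z-\lambda}\,d\nu_{t_0}(\lambda).
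\]
The integrand vanishes at $\mu_1,\dots,\mu_{n-1}$, so \eqref{eq:varnu} yields
\begin{equation}\label{eq:varth}
\partial_\varepsilon\Theta=-(z-z_0)\,\dot\Theta\int\psi[\lambda,z]\,\Pi(\lambda)\,d\nu_{t_0}(\lambda).
\end{equation}

In case (1), $\psi=\lambda$, and the last integral equals $t_0$. Apply \eqref{eq:varnu} to $f=\Pi/(\lambda-\mu_l)$. By \eqref{eq:abel} we get $0=t_0+c_l\Pi'(\mu_l)$, whence
\[
\partial_\varepsilon\mu_l=-t_0(\mu_l-z_0)\dot\lambda_l .
\]
This holds trivially for $l=n$ as well. Consequently
\[
\frac{\partial_\varepsilon W}{W}=t_0\sum_l\frac{(\mu_l-z_0)\dot\lambda_l}{z-\mu_l}=-t_0(z-z_0)\frac{\dot W}{W}-t_0\sum_l\dot\lambda_l .
\]
Substituting this and \eqref{eq:varth} into the derivative of $y=\Xi\sin\Theta$, we find
\[
\partial_\varepsilon y=-t_0(z-z_0)\,\dot y+\Bigl(z-\frac{t_0}2\sum_l\dot\lambda_l\Bigr)y .
\]
Division by $z-z_0$ gives (1).

In case (2), at $\varepsilon=0$ we have $K=1$ and $y=\sin t$. By Lemma \ref{lem:phase} all $\tau_l$ equal $\pi$. Hence $\mu_l=\lambda_l(p)$ and $\nu_{t_0}=\omega$. Since $\sin\Theta=0$ and $\dot y=-1$, \eqref{eq:varth} gives $\partial_\varepsilon y=\dot y\,\partial_\varepsilon\Theta/\dot\Theta=(z-z_0)J_\psi(\Pi,z)$.
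\end{proof}

\begin{prop}\label{prop:strict}
Assume \eqref{eq:strict}. Then $h(b)>0$ for every $v$ and every eigenvalue $b$ of $B_v$, including the case $b=z_0$.
\end{prop}
\begin{proof}
Under \eqref{eq:weak} we have $h(b)\ge0$. For generic $v$ this follows from Proposition \ref{prop:weak} and $b>z_0$, and in general it follows by continuity. Under \eqref{eq:strict}, the function $e^{\varepsilon\lambda}A$ satisfies \eqref{eq:weak} for all small $\varepsilon$ of either sign. So $h(b)=0$ would imply $\partial_\varepsilon h(b)=0$. But it would also imply $y(b,t_0)=0$, and then Lemma \ref{lem:var} (1) gives $\partial_\varepsilon h(b)=-t_0\,\dot y(b,t_0)\ne0$.
\end{proof}

\begin{remark}
For the euclidean ellipsoid, $K=R(0)/(zW(0,t)^2)$ decreases in $z>0$. In this special case Propositions \ref{prop:weak} and \ref{prop:strict}, apart from the explicit bound on $t_0$, also follow from Sturm's comparison theorem.
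\end{remark}

\section{Cut locus (1)}

We keep the notation $z_0$, $E$, $m$, $t_0$ of \S6. Let $\mathbb B$ be the closed unit ball of $E^\perp\subset T_pM$. It has dimension $n-m$. If $m=n$ it is a single point, which we count as interior.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $a_n<a_0$, and let $A$ be a positive smooth function on $[a_n,a_0]$. In {\rm(1)} and {\rm(2)}, $D$ is any symmetric endomorphism with extreme eigenvalues $a_0$ and $a_n$, and $p$ is any point of $M(D,A)$.
\begin{enumerate}
\item If $\hat A'\ge0$, then the cut time of $\gamma_v$ is $t_0(v)$ for every $v\in U_pM$, and $\lambda_n=\lambda_n(p)$ on $C(p)$.
\item If $\hat A'>0$, then there is a $C^\infty$ embedding $\phi:\mathbb B\to M$ with image $C(p)$ such that $\gamma_v(t_0(v))=\phi(x)$, where $x$ is the orthogonal projection of $v$ to $E^\perp$. If $|x|<1$, the minimal geodesics from $p$ to $\phi(x)$ form an $(m-1)$-sphere, and $\phi(x)$ has multiplicity $m-1$ as a conjugate point along each of them. If $|x|=1$, the minimal geodesic is unique, and $\phi(x)$ is the first conjugate point along it, with multiplicity $m$. The point $-p$ is an interior point of $C(p)$.
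\item If $\hat A'$ is negative somewhere, then there are $D$ with distinct eigenvalues $a_0>a_1>\dots>a_n$ and a point $p$ such that both conclusions of {\rm(1)} fail on $M(D,A+c)$ for all sufficiently large constants $c$.
\end{enumerate}
\end{thm}

Multiplicity zero means that the point is not conjugate. For distinct $a_j$ we have $m=2$ on the set $\{\lambda_{n-1}=\lambda_n\}$ and $m=1$ elsewhere; these are the two cases of \cite[Theorem 7.1]{IK2}. Constant functions show that $\hat A'>0$ cannot be replaced by $\hat A'\ge0$ in (2). By Lemma \ref{lem:convex} and Remark \ref{rem:ex} the theorem has the following consequences.

\begin{cor}
The conclusions of {\rm(1)} and {\rm(2)} hold in every dimension whenever $A$ is not constant and $(\lambda-a_0)A(\lambda)$ is convex. In particular they hold when $A$ is increasing and concave, and on all non-spherical ellipsoids in euclidean, spherical and hyperbolic space. They do not follow from $A'>0$ alone.
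\end{cor}

\begin{cor}
Fix $n\ge2$, $a_n<a_0$ and $A$. The cut time equals $t_0$ for all geodesics of $M(D,A+c)$, for all $D$ with extreme eigenvalues $a_0,a_n$ and all constants $c$ with $A+c>0$, if and only if $\hat A$ is nondecreasing.
\end{cor}

In this section we prove part (1), so we assume \eqref{eq:weak}. Put
\[
V=\{tv\mid v\in U_pM,\ 0\le t<t_0(v)\}.
\]
Its closure $\overline V$ is a compact domain with smooth boundary. By Propositions \ref{prop:jac} and \ref{prop:weak}, $\exp=\exp_p$ is a local diffeomorphism on $V$. We choose orientations so that it preserves them. Fix a unit vector $e\in E$, and let $r$ be the reflection in $e^\perp$. By Proposition \ref{prop:refl}, $r$ maps $\partial V$ to itself, reversing its orientation, and $\exp\circ\,r=\exp$ on $\partial V$.

\begin{lemma}\label{lem:count}
Let $O\subset M$ be open and connected. Let $Z$ be an open and closed subset of $\overline V\cap\exp^{-1}(O)$ such that $Z\cap\partial V$ is $r$-invariant. Then the number $N_Z(q)$ of preimages of $q$ in $Z\cap V$ is constant for almost all $q\in O$.
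\end{lemma}
\begin{proof}
By the change of variables formula, $N_Z$ is integrable. Let $\chi$ be an $(n-1)$-form with compact support in $O$. The form equal to $\exp^*\chi$ on $Z$ and to $0$ elsewhere is smooth on $\overline V$. By Stokes' theorem,
\[
\int_ON_Z\,d\chi=\int_Z\exp^*d\chi=\int_{Z\cap\partial V}\exp^*\chi .
\]
The last integral is zero, since $r$ preserves the integrand and reverses the orientation. So the distributional differential of $N_Z$ vanishes.
\end{proof}

\begin{lemma}\label{lem:one}
Almost every point of $M$ has exactly one preimage in $V$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:count} with $O=M$ and $Z=\overline V$, the number of preimages is almost everywhere equal to
\[
N=\frac1{\operatorname{vol}M}\int_V\exp^*(d\operatorname{vol}).
\]
The functions $1-s+sA$ $(0\le s\le1)$ are positive and satisfy \eqref{eq:weak}. The corresponding integer $N$ depends continuously on $s$. For $s=0$ the manifold is the unit sphere and $t_0=\pi$, so $N=1$.
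\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(1)}]
If $rv\ne v$, the distinct geodesics $\gamma_v$ and $\gamma_{rv}$ meet at time $t_0(v)$, so the cut time of $\gamma_v$ is at most $t_0(v)$. As the cut time is continuous, this holds for all $v$. Hence every minimal geodesic from $p$ corresponds to a point of $\overline V$.

Suppose that the inequality is strict for some $v$. Then the open set
\[
V'=\{X\in V\mid |X|>d(p,\exp X)\}
\]
is not empty, and $\exp V'$ is open. Each point of $\exp V'$ outside the null set $\exp(\partial V)$ has a second preimage in $V$, given by a minimal geodesic. This contradicts Lemma \ref{lem:one}. So the cut time is $t_0$, and the assertion on $\lambda_n$ is contained in Proposition \ref{prop:refl}.
\end{proof}

\section{Cut locus (2)}

We now assume \eqref{eq:strict} and prove part (2). By Proposition \ref{prop:refl} there are maps $\ell$ and $\phi$ on $\mathbb B$ such that
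\[
t_0(v)=\ell(x),\qquad \gamma_v(t_0(v))=\phi(x),
\]
where $x$ is the projection of $v$ to $E^\perp$. By part (1), $\phi(\mathbb B)=C(p)$. On the sphere of unit vectors $v=x+se$, the left-hand sides are smooth and even in $s$. Since $s^2=1-|x|^2$, Schwarz's theorem shows that $\ell$ and $\phi$ are smooth on $\mathbb B$, boundary included.

\begin{lemma}\label{lem:imm}
$\phi$ is an immersion at every point of $\mathbb B$.
\end{lemma}
\begin{proof}
Let $v=x+se$ be a unit vector. Write $\pr$ for the orthogonal projection to $v^\perp$, and $\mathcal P$ for parallel transport along $\gamma_v$ up to the time $t_0$. For $s\ne0$, a vector $\xi\in E^\perp$ lifts to $X=\xi-s^{-1}g(x,\xi)e\in v^\perp$, and $(B-z_0)X=\pr(L-z_0)\xi$. Since $y(B,t_0)=h(B)(B-z_0)$, Proposition \ref{prop:jac} gives
\begin{equation}\label{eq:dphi}
d\phi(\xi)=\mathcal P\bigl(h(B)\pr(L-z_0)\xi+d\ell(\xi)\,v\bigr).
\end{equation}
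Both sides are continuous in $v$, so this holds for $s=0$ too.

The operator $h(B)$ is invertible by Proposition \ref{prop:strict}. Thus, if $\xi\ne0$ and $d\phi(\xi)=0$, then $d\ell(\xi)=0$, and the nonzero vector $(L-z_0)\xi\in E^\perp$ is a multiple of $v$. This is impossible for $s\ne0$. It remains to show that $d\ell(\xi)\ne0$ at a boundary point $x$ when $(L-z_0)\xi=x$.

Fix such $x$ and $\xi$, and put $v_s=\sqrt{1-s^2}\,x+se$. Let $\eta_s$ be the velocity of $\gamma_{v_s}$ at the time $t_0(v_s)$. The unit vectors $\eta_s$ and $\eta_{-s}$ have the same base point, so we may put $n_s=(\eta_s-\eta_{-s})/2s$. Then $g(\eta_s,n_s)=s|n_s|^2$.

The base point is even in $s$. Hence, as $s\to0$, $n_s$ tends to $\nabla_tY(t_0)$, where $Y$ is the Jacobi field along $\gamma_x$ with $Y(0)=0$ and $\nabla_tY(0)=e$. As $B_xe=z_0e$, this limit is $\dot y(z_0,t_0)\,\mathcal Pe\ne0$.

Now evaluate $d\phi(\xi)$ and $d\ell(\xi)$ at the point $\sqrt{1-s^2}\,x$. Formula \eqref{eq:dphi} for $v_s$ and $v_{-s}$ gives $g(d\phi(\xi),\eta_{\pm s})=d\ell(\xi)$, so $d\phi(\xi)$ is orthogonal to $n_s$. For $v=v_s$ we have $\pr x=-s(1-s^2)^{-1/2}\pr e$. Pairing \eqref{eq:dphi} with $n_s$ and dividing by $s$, we obtain
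\[
d\ell(\xi)\,|n_s|^2=(1-s^2)^{-1/2}\,g\bigl(\mathcal Ph(B)\pr e,\ n_s\bigr).
\]
In the limit $s\to0$ this becomes $d\ell(\xi)=h(z_0)/\dot y(z_0,t_0)$. Since $z_0$ is an eigenvalue of $B_x$, Proposition \ref{prop:strict} shows that this is not zero.
\end{proof}

\begin{lemma}\label{lem:inj}
$\phi$ is injective.
\end{lemma}
\begin{proof}
Let $q\in C(p)$. By Lemma \ref{lem:imm} and compactness, $\phi^{-1}(q)$ consists of finitely many points, say $k$. By part (1), $V$ is the injectivity domain of $\exp$, so $q\notin\exp V$. Hence the preimage of $q$ in $\overline V$ is the union of $k$ disjoint compact $r$-invariant subsets of $\partial V$.

Choose disjoint $r$-invariant open neighborhoods $Z_1',\dots,Z_k'$ of these sets in $\overline V$. Then choose an open ball $O$ around $q$ so small that $\overline V\cap\exp^{-1}(O)$ lies in their union. Lemma \ref{lem:count} applies to each $Z_j=Z_j'\cap\exp^{-1}(O)$. The set $\exp(Z_j\cap V)$ is open and not empty, so $N_{Z_j}\ge1$ almost everywhere on $O$. By Lemma \ref{lem:one}, $k=1$.
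\end{proof}

Thus $\phi$ is an embedding, and the minimal geodesics from $p$ to $\phi(x)$ are the $\gamma_v$ for which $v$ projects to $x$. These vectors form an $(m-1)$-sphere if $|x|<1$, and there is just one if $|x|=1$.

By Propositions \ref{prop:jac} and \ref{prop:strict}, the multiplicity of $\phi(x)$ as a conjugate point is $\dim\ker(B-z_0)$. The form $g((L-z_0)X,X)$ is nonnegative and vanishes only on $E$, so this kernel is $E\cap v^\perp$. Its dimension is $m-1$ if $|x|<1$ and $m$ if $|x|=1$. There is no earlier conjugate point, by Proposition \ref{prop:weak}.

Finally, let $\gamma:[0,T]\to M$ be a minimal geodesic from $p$ to $-p$. Then $t\mapsto-\gamma(T-t)$ is also one, and the two have different midpoints. So $-p$ belongs to $C(p)$ and is not a boundary point. This proves Theorem \ref{thm:main} (2).

\section{Cut locus (3)}

It remains to prove part (3). Choose an open interval in $(a_n,a_0)$ on which $\hat A'<0$, and in it choose numbers
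\[
a_1>b_1>a_2>b_2>\dots>a_{n-1}>b_{n-1}.
\]
They determine $D$ and a system of bands, all of whose gaps lie in this interval. Put $b=b_{n-1}$. By Proposition \ref{prop:dual}, $J_A(G_{n-1},b)<0$.

Choose $\lambda_l$ in the interior of $I_l$ for each $l$. For $l<n$ take it so close to $\beta_l$ that $\Pi=\prod_{l<n}(\lambda-\lambda_l)$ still satisfies $J_A(\Pi,b)<0$. By \eqref{eq:u} and \eqref{eq:v}, there are a point $p$ and a generic vector $v\in U_pM$ having these $\lambda_l$ and $b_i$.

Up to a constant factor in the metric, $M(D,A+c)$ is $M(D,1+\varepsilon A)$ with $\varepsilon=1/c$. At $\varepsilon=0$ we have $h(b)=0$, and Lemma \ref{lem:var} (2) gives $\partial_\varepsilon h(b)=J_A(\Pi,b)<0$. Since $b>z_0$, it follows that $y(b,t_0)<0$ for all small $\varepsilon>0$. By Proposition \ref{prop:jac}, $\gamma_v$ has a conjugate point before the time $t_0$. So its cut time is less than $t_0$.

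In the interval $0<t<t_0=\tau_n$ there is exactly one time $t_1$ at which $\lambda_n=z_0$. As $\varepsilon\to0$, it tends to a limit less than $\pi$; fix $T$ between this limit and $\pi$. The exponential map of the unit sphere embeds the closed ball of radius $T$, and this property persists for small $\varepsilon$. The cut time of $\gamma_v$ is then at least $T$, so it lies strictly between $t_1$ and $t_0$. Therefore $\lambda_n\ne\lambda_n(p)$ at the cut point, and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{thebibliography}{99}
\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, {\it A comprehensive introduction to sub-Riemannian geometry}, Cambridge Univ. Press, 2020.
\bibitem{DMN} B. A. Dubrovin, V. B. Matveev and S. P. Novikov, {\it Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties}, Russian Math. Surveys {\bf 31} (1976), no. 1, 59--146.
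\bibitem{IK1} J. Itoh and K. Kiyohara, {\it The cut loci and the conjugate loci on ellipsoids}, Manuscripta Math. {\bf 114} (2004), 247--264.
\bibitem{IK2} J. Itoh and K. Kiyohara, {\it The cut loci on ellipsoids and certain Liouville manifolds}, Asian J. Math. {\bf 14} (2010), 257--290; arXiv:0904.4743.
\bibitem{IK3} J. Itoh and K. Kiyohara, {\it Cut loci and conjugate loci on Liouville surfaces}, Manuscripta Math. {\bf 136} (2011), 115--141.
\bibitem{IK4} J. Itoh and K. Kiyohara, {\it The structure of the conjugate locus of a general point on ellipsoids and certain Liouville manifolds}, Arnold Math. J. {\bf 7} (2021), 31--90; arXiv:1901.06123.
\bibitem{Ki} K. Kiyohara, {\it Two classes of Riemannian manifolds whose geodesic flows are integrable}, Mem. Amer. Math. Soc. {\bf 130} (1997), no. 619.
\bibitem{MT} V. S. Matveev and P. J. Topalov, {\it Jacobi vector fields of integrable geodesic flows}, arXiv:dg-ga/9712017.
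\bibitem{Mo} J. Moser, {\it Various aspects of integrable Hamiltonian systems}, in: Dynamical systems (Bressanone, 1978), Progr. Math. {\bf 8}, Birkh\"auser, 1980, 233--289.
\bibitem{P} H. Poincar\'e, {\it Sur les lignes g\'eod\'esiques des surfaces convexes}, Trans. Amer. Math. Soc. {\bf 6} (1905), 237--274.
\bibitem{Sa} T. Sakai, {\it Riemannian geometry}, Transl. Math. Monogr. {\bf 149}, Amer. Math. Soc., 1996.
\bibitem{Sch} G. W. Schwarz, {\it Smooth functions invariant under the action of a compact Lie group}, Topology {\bf 14} (1975), 63--68.
\bibitem{ST} R. Sinclair and M. Tanaka, {\it The cut locus of a two-sphere of revolution and Toponogov's comparison theorem}, Tohoku Math. J. {\bf 59} (2007), 379--399.
\bibitem{TASY} M. Tanaka, T. Akamatsu, R. Sinclair and M. Yamaguchi, {\it Generalized von Mangoldt surfaces of revolution and asymmetric two-spheres of revolution with simple cut locus structure}, arXiv:2202.00853.
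\end{thebibliography}

\end{document}
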